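\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem*{question*}{Question}
\newtheorem*{definition*}{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\type}{\mathrm{type}}
\def\eps{\varepsilon}

\title{Local Correction with Optimal Error Rate\\ and Linearly Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In local correction of a Boolean function $f$, the variables of $f$ are permuted in an unknown way and an $\eps$ fraction of its values are corrupted. The task is to recover the uncorrupted value at a prescribed input from a few queries. Alon and Weinstein showed that when $\eps=0.001$, $O(k\log^2k)$ queries suffice for almost every $k$-junta, and for almost every function that is symmetric in all but $k$ of its variables.

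We prove that in both families $O(k)$ non-adaptive queries suffice for every fixed $\eps<1/8$, and that no fixed $\eps>1/8$ can be corrected with any number of queries. We also find the leading constant for small noise: the query complexity of almost every $k$-junta is $(2+\Theta(\eps\log(1/\eps)))k$, with or without adaptivity. For $\eps=0.001$ it lies between $2.02k$ and $2.42k$.

Our algorithms never locate the relevant variables. They decode the restriction of the function to an affine subspace in which most directions are sparse.
\end{abstract}

\section{Introduction}

A local corrector reads a few values of a corrupted function and computes the correct value at any requested point, including a point at which the function was corrupted. We consider functions that are known up to isomorphism. The corrector has a full description of $f:\ZZ_2^n\to\ZZ_2$, but the function it can query is a noisy version of $f_\sigma(x)=f(x_{\sigma(1)},\ldots,x_{\sigma(n)})$ for an unknown permutation $\sigma$. This setting was introduced by Alon and Weinstein~\cite{AW1,AW2}. It amounts to local correction of the code formed by the truth tables of all the functions $f_\sigma$ (see \cite{Y} for background on such codes).

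\begin{question*}
For a typical function of $k$ unknown variables out of $n$, how much noise can be corrected, and how many queries does this take?
\end{question*}

A natural approach, which comes from testing juntas and function isomorphism~\cite{FKRSS,CGM,BWY}, is to split the variables into blocks, find the $k$ blocks that matter, and then find their order. There are $k!$ orders and each query returns one bit, so this approach needs $\Omega(k\log k)$ queries. The corrector, however, only needs the $k$ bits $x_{\sigma(1)},\ldots,x_{\sigma(k)}$. We show that for typical functions these bits can be found with a constant number of queries per bit, at every fixed noise rate below the unique decoding radius.

\subsection{Preliminaries}

Two functions on $\ZZ_2^n$ are \emph{$\eps$-close} if they disagree on at most $\eps2^n$ inputs. We use the notion of correction from~\cite{AW1}.

\begin{definition*}
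A function $f$ can be \emph{locally corrected from noise rate $\eps$ using $q$ queries} if there is a randomized algorithm with the following property. For every permutation $\sigma$, every $g$ that is $\eps$-close to $f_\sigma$, and every $x\in\ZZ_2^n$, the algorithm, given $x$, makes at most $q$ queries to $g$ and outputs $f_\sigma(x)$ with probability at least $2/3$. It is \emph{non-adaptive} if it chooses all its queries before seeing any answer.
\end{definition*}

A \emph{$k$-junta} is a function determined by $k$ of its variables. An \emph{$(n-k)$-symmetric} function is one determined by $k$ of its variables together with the Hamming weight $|y|$ of the input $y$. Throughout, $1\le k\le n$, and we may assume that the special variables of $f$ are the first $k$. As in~\cite{AW2}, a statement holds for \emph{almost every} $k$-junta if the fraction of exceptions tends to zero as $k\to\infty$, uniformly in $n$. It holds for almost every $(n-k)$-symmetric function if this fraction tends to zero as $n\to\infty$, uniformly in $k$.

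It was proved in~\cite{AW1} that almost every $k$-junta can be corrected with $O(k\log k)$ adaptive queries when $\eps<2^{-k-3}$. The main theorems of~\cite{AW2} give $O(k\log^2k)$ non-adaptive queries for $\eps=0.001$, for almost every function in each of the two families. To our knowledge these are the best previous upper bounds. The same paper shows that some juntas cannot be corrected from constant noise at all, and that almost every function of $n$ variables needs $n/100$ non-adaptive queries even against a single error. The last result is derived from a lower bound for isomorphism testing~\cite{AB}, whose adaptive version appears in~\cite{ABCGM}.

It is convenient to have one notation for both families. Define the \emph{tag} $\tau(y)$ of an input, the set of tags $\calT$, and the parameter $N$ by
\[
\begin{array}{llll}
\text{juntas:} & \tau(y)=0, & \calT=\{0\}, & N=k;\\
\text{partially symmetric functions:} & \tau(y)=|y|, & \calT=\{0,\ldots,n\}, & N=n.
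\end{array}
\]
Put $\Omega=\ZZ_2^k\times\calT$. A \emph{core} is a function $F:\Omega\to\ZZ_2$, and a \emph{placement} is an injection $\rho:[k]\to[n]$, where $[n]=\{1,\ldots,n\}$. We write
\[
y_\rho=(y_{\rho(1)},\ldots,y_{\rho(k)}),\qquad f_\rho(y)=F(y_\rho,\tau(y)).
\]
If $f$ is the function given by the identity placement, then its isomorphic copies are exactly the functions $f_\rho$. From now on $\sigma$ denotes the true placement. In the symmetric case some entries of $F$ are never used, but in both cases a uniformly random core gives a uniformly random $f$. It therefore suffices to prove our statements for almost every core.

Logarithms are to base $2$, and $H$ is the binary entropy function. We write $\gamma=N^{-1/10}$.

\subsection{Our results}

Our first result removes both logarithmic factors from the bound of~\cite{AW2}, and allows any fixed noise rate below $1/8$. In the next two theorems the implied constant is absolute.

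\begin{theo}\label{thm:juntas}
Fix $0<\delta<1/8$. Almost every $k$-junta can be locally corrected from noise rate $1/8-\delta$ using $O(k\log(1/\delta)+\delta^{-2})$ non-adaptive queries.
\end{theo}

The same algorithm handles partially symmetric functions, over the whole range of $k$.

\begin{theo}\label{thm:psfs}
Fix $0<\delta<1/8$. Almost every $(n-k)$-symmetric function can be locally corrected from noise rate $1/8-\delta$ using $O(k\log(1/\delta)+\delta^{-2})$ non-adaptive queries.
\end{theo}

The constant $1/8$ is best possible, for a simple reason: exchanging two variables changes about a quarter of the values of a typical function.

\begin{prop}\label{prop:threshold}
Fix $\eps>1/8$. Almost every function in each of the two families cannot be locally corrected from noise rate $\eps$, however many queries are allowed.
\end{prop}

The linear dependence on $k$ is optimal as well. In fact, we can determine the leading constant when the noise is small.

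\begin{theo}\label{thm:constant}
Fix $0<\eps<1/8$.
\begin{enumerate}
\item If $\eps\le0.001$, then almost every $k$-junta can be locally corrected from noise rate $\eps$ using
\[
\frac{2k}{1-H(20\eps)-30\eps}+O(\log^3(2k))
\]
non-adaptive queries.
\item For every fixed $c<2/(1-H(\eps))$, almost every $k$-junta cannot be locally corrected from noise rate $\eps$ using $ck$ queries, even adaptively.
\end{enumerate}
The first item also holds for almost every $(n-k)$-symmetric function. So does the second, provided $\log\log n=o(k)$.
\end{theo}

Together with Theorem~\ref{thm:juntas}, this shows that for each fixed $0<\eps\le0.1$, the adaptive and the non-adaptive query complexities of almost every $k$-junta are both
\[
\bigl(2+\Theta(\eps\log(1/\eps))\bigr)k,
\]
with absolute implied constants. At the noise rate $0.001$ of~\cite{AW2}, $2.42k$ queries suffice and $2.02k$ do not.

The factor $2$ arises because a constant noise rate is enough to destroy all inputs that are noticeably correlated with $x$. It disappears when there is only one error. Our last result sharpens the bound $n/100$ mentioned above.

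\begin{theo}\label{thm:single}
Almost every function of $n$ variables can be locally corrected from a single error using $(1+o(1))n$ non-adaptive queries, and requires $n-4\log n-O(1)$ queries for this task, even adaptively.
\end{theo}

Section~\ref{sec:juntas} contains the algorithms and their analysis for juntas, and Section~\ref{sec:psfs} extends the analysis to partially symmetric functions. The lower bounds are proved in Section~\ref{sec:lower}, and Section~\ref{sec:conclusions} lists some open problems.

\section{Correcting juntas}\label{sec:juntas}

Suppose that we fix an input $y$ and flip, in all possible combinations, $O(\log k)$ small random sets of variables. On the junta variables this produces a small subspace around $y_\sigma$, and the values of a random core on this subspace serve as a fingerprint of $y_\sigma$. Since the sets are small, they meet few junta variables. Hence there are only $2^{k+o(k)}$ possible fingerprints, and $O(k)$ samples can tell them apart. To withstand the noise we add a constant number of uniformly random directions, each of which costs another $O(k)$ samples.

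Decoding on a random subspace or subcube through the requested point is a standard method for low degree polynomials (see, e.g., \cite{GKZ,ABPSS}), and the use of pairwise independent points in it goes back to~\cite{GL}. Choosing the hypothesis that best fits a sample is also the last step in~\cite{CGM,AW2}. What makes the number of queries linear here is the combination of a few dense directions with many sparse ones.

In Section~\ref{sec:tools} we define the query distribution and the property of the core that we need. The two algorithms appear in Sections~\ref{sec:alg} and~\ref{sec:small}. They rely on this property alone, and we state them in the common notation so that they can be reused in Section~\ref{sec:psfs}.

\subsection{Properties of juntas}\label{sec:tools}

Let $\ell=\lfloor2\log k\rfloor$ if $k\ge10^4$, and $\ell=0$ otherwise. For every $k\ge1$ we then have $5\ell^2\le k$ and $2^{-\ell}=O(k^{-2})$. Put
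\[
L=500\ell^2\log(k\ell+1)=O(\log^3(2k)),\qquad s=\lfloor n/(100k)\rfloor .
\]

\begin{definition}
A \emph{frame} consists of a map $\beta:[n]\to\{0,1,\ldots,\ell\}$ and a set $W\subseteq[n]$ of size $s$. The sets $R_r=\beta^{-1}(r)$, for $r\in[\ell]$, are its \emph{buckets}, and $W$ is its \emph{workspace}. A placement $\rho$ is \emph{admissible} for the frame if its image avoids $W$, meets every bucket, and has at most $500\ell^2$ elements in the union of the buckets.
\end{definition}

The idea of a workspace is taken from~\cite{BWY,AW2}. It is needed only for partially symmetric functions. In a \emph{random frame}, $W$ is a uniformly random set of size $s$. Independently, each variable is put into each of the buckets with probability $5\ell/k$, and into none of them with the remaining probability.

\begin{prop}\label{prop:admissible}
Any fixed placement is admissible for a random frame with probability at least $0.97$.
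\end{prop}

\begin{proof}
Its image meets $W$ with probability at most $ks/n\le0.01$. The other two conditions are vacuous if $\ell=0$. If $\ell\ge1$, the image misses some bucket with probability at most $\ell(1-5\ell/k)^k\le\ell e^{-5\ell}<0.01$. The expected number of its elements in the buckets is $5\ell^2$, so by Markov's inequality this number exceeds $500\ell^2$ with probability at most $0.01$.
\end{proof}

Fix a frame and vectors $y^0,\ldots,y^d\in\ZZ_2^n$, where $d\ge0$. Let $\calD=\calD(y^0,\ldots,y^d)$ be the distribution of
\begin{equation}\label{eq:sample}
y=y^0+\sum_{j=1}^d a_jy^j+\sum_{r=1}^{\ell}b_r\mathbf{1}_{R_r}+v,
\end{equation}
where $a\in\ZZ_2^d$, $b\in\ZZ_2^\ell$ and the vector $v$, which is supported on $W$, are uniform and independent. The sum of the last two terms is uniform in a subspace $V$ that depends only on the frame. We write $\dist_\calD(h,h')=\Pr_{y\sim\calD}[h(y)\ne h'(y)]$.

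The \emph{label} of a variable $i$ is $(y^0_i,\ldots,y^d_i,\beta(i))$. The \emph{signature} of an admissible placement $\rho$ is the sequence of labels of $\rho(1),\ldots,\rho(k)$.

\begin{prop}\label{prop:signatures}
Let $\rho,\rho'$ be admissible, and let $y$ be as in \eqref{eq:sample}.
\begin{enumerate}
\item There are at most $2^L$ possibilities for $\beta\circ\rho$, and at most $2^{(d+1)k+L}$ signatures.
\item The vector $y_\rho$ is determined by $a$, $b$ and the signature of $\rho$. For each fixed $a$, distinct values of $b$ give distinct values of $y_\rho$.
\item If $\rho$ and $\rho'$ have different signatures, then $\Pr[y_\rho\ne y_{\rho'}]\ge1/2$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\beta\circ\rho$ is described by a list of $500\ell^2$ items, each of which is either blank or a pair in $[k]\times[\ell]$. This gives the first item.

For $i\notin W$ we have $y_i=y_i^0+\sum_ja_jy_i^j+b_{\beta(i)}$, with the convention $b_0=0$. This is an affine function of $(a,b)$ that is determined by the label of $i$. Since the image of $\rho$ meets every bucket, $b$ can be recovered from $a$ and $y_\rho$, which gives the second item. Finally, different labels give different affine functions, and two different affine functions over $\ZZ_2$ disagree on at least half of the points.
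\end{proof}

In particular, two admissible placements with the same signature define the same function on the support of $\calD$, which includes $y^0$.

\begin{definition}\label{def:typical}
A core is \emph{typical} if for every $d$ with $2^d\le N^{1/5}$, every frame, all vectors $y^0,\ldots,y^d$, and all admissible placements $\rho,\rho'$,
\begin{equation}\label{eq:typical}
\dist_\calD(f_\rho,f_{\rho'})\ \ge\ \tfrac12\Pr_{y\sim\calD}[y_\rho\ne y_{\rho'}]-\gamma .
\end{equation}
\end{definition}

To verify this property we use McDiarmid's inequality~\cite{McD}. It states that if $X$ is a function of independent variables, and changing the $i$th variable changes $X$ by at most $c_i$, then $\Pr[|X-\E X|\ge t]\le2\exp(-2t^2/\sum_ic_i^2)$.

\begin{lemma}\label{lem:concentration}
Let $(P,P')$ be a random pair of elements of $\Omega$, such that neither $P$ nor $P'$ takes any value with probability more than $\mu$. Then all but a $2\exp(-\gamma^2/(2\mu))$ fraction of the cores $F$ satisfy
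\[
\Bigl|\Pr[F(P)\ne F(P')]-\tfrac12\Pr[P\ne P']\Bigr|\le\gamma .
\]
\end{lemma}

\begin{proof}
As a function of a random $F$, the quantity $\Pr[F(P)\ne F(P')]$ has expectation $\frac12\Pr[P\ne P']$. Changing $F(\omega)$ changes it by at most $c_\omega=\Pr[P=\omega]+\Pr[P'=\omega]$. Since $c_\omega\le2\mu$ and $\sum_\omega c_\omega=2$, we have $\sum_\omega c_\omega^2\le4\mu$.
\end{proof}

\begin{prop}\label{prop:juntas-typical}
A random core of a $k$-junta is typical with probability $1-o(1)$ as $k\to\infty$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:concentration} to $P=(y_\rho,0)$ and $P'=(y_{\rho'},0)$, where $y\sim\calD$. By Proposition~\ref{prop:signatures} we may take $\mu=2^{-\ell}=O(k^{-2})$, so any one instance of \eqref{eq:typical} fails with probability at most $2\exp(-\Omega(k^{9/5}))$. The distribution of $(P,P')$ depends only on $d$ and the two signatures. There are thus only $2^{O(k\log k)}$ different instances, whatever the value of $n$, and the union bound applies.
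\end{proof}

\subsection{The algorithm}\label{sec:alg}

The algorithm samples from a random subspace through $x$ and answers according to the admissible placement that fits best. Here and below, sample points are counted with multiplicity, and an algorithm returns an arbitrary answer if there is no admissible placement.

\begin{algorithm}[tbh]
\caption{\textsc{Subspace-Correct}$(F,g,x,\delta)$}
\begin{algorithmic}[1]
\STATE Set $d=\lceil\log(101/\delta^2)\rceil$ and $q=\lceil64/\delta^2+5000((d+1)k+L+5)\rceil$.
\STATE Choose a random frame and independent uniform vectors $y^1,\ldots,y^d\in\ZZ_2^n$.
\STATE Query $g$ at $q$ independent samples from $\calD=\calD(x,y^1,\ldots,y^d)$.
\STATE Find an admissible $\rho$ for which $f_\rho$ disagrees with $g$ on the fewest samples.
\STATE Return $f_\rho(x)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:main}
Let $F$ be typical, let $15\gamma\le\delta\le0.01$, and let $g$ be $(1/8-\delta)$-close to $f_\sigma$. Then for every $x$, \textsc{Subspace-Correct} returns $f_\sigma(x)$ with probability at least $0.9$, and makes $O(k\log(1/\delta)+\delta^{-2})$ non-adaptive queries.
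\end{lemma}

\begin{proof}
The bound on the number of queries is immediate, as $L=O(k)$. By Proposition~\ref{prop:admissible}, $\sigma$ is admissible except with probability $0.03$. Fix a frame for which it is.

We first bound the noise on the subspace. Let $\varphi(y)=\Pr_{v\in V}[g(y+v)\ne f_\sigma(y+v)]$. This function takes values in $[0,1]$, and its average is at most $1/8-\delta$. With $p_a=x+\sum_ja_jy^j$, we have
\[
\dist_\calD(g,f_\sigma)=2^{-d}\sum_a\varphi(p_a)\le2^{-d}+\frac1{2^d-1}\sum_{a\ne0}\varphi(p_a).
\]
The points $p_a$ with $a\ne0$ are uniform and pairwise independent. By Chebyshev's inequality, the last average exceeds $1/8-3\delta/4$ with probability at most $4/((2^d-1)\delta^2)\le0.04$. Since $2^{-d}\le\delta/4$, we may therefore fix $y^1,\ldots,y^d$ such that
\begin{equation}\label{eq:noise}
\dist_\calD(g,f_\sigma)\le1/8-\delta/2 .
\end{equation}

We have $2^d\le202/\delta^2\le N^{1/5}$, so \eqref{eq:typical} applies. Together with Proposition~\ref{prop:signatures}, it shows that the functions of any two different signatures are at $\calD$-distance at least $1/4-\delta/2$. By \eqref{eq:noise}, the function of every signature other than that of $\sigma$ is then at $\calD$-distance at least $1/8$ from $g$.

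Call a signature \emph{near} if its function is within $\calD$-distance $0.135$ of $g$. The usual proof of the Johnson bound shows that there are at most $21$ near signatures. Indeed, let $h_1,\ldots,h_m$ be their functions, and view these and $g$ as $\pm1$-valued unit vectors in $L^2(\calD)$. Then $\langle g,h_i\rangle\ge0.73$, and $\langle h_i,h_j\rangle\le1/2+\delta\le0.51$ for $i\ne j$. Hence
\[
(0.73m)^2\le\Bigl\|\sum_ih_i\Bigr\|^2\le m+0.51m(m-1),
\]
which gives $m\le21$.

Now consider the $q$ samples. We claim that, except with probability $0.02$, $f_\sigma$ disagrees with $g$ on less than a $1/8-\delta/4$ fraction of them, while the function of every other signature disagrees with $g$ on more than this fraction. By Hoeffding's inequality, each near signature, including that of $\sigma$, violates the claim with probability at most $\exp(-q\delta^2/8)\le e^{-8}$. Each of the remaining signatures violates it with probability at most $\exp(-2\cdot0.01^2q)$. The total is at most
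\[
21e^{-8}+2^{(d+1)k+L}e^{-q/5000}\le21e^{-8}+e^{-5}<0.02 .
\]
When the claim holds, the chosen placement has the signature of $\sigma$, and the output is $f_\sigma(x)$. The overall failure probability is at most $0.03+0.04+0.02<0.1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:juntas}]
We may assume that $\delta\le0.01$. For large $k$ we have $15\gamma\le\delta$, so the theorem follows from Proposition~\ref{prop:juntas-typical} and Lemma~\ref{lem:main}.
\end{proof}

\subsection{Small noise rates}\label{sec:small}

When the noise is small we can dispense with the dense directions, and read $u_\sigma$ from a single coset $u+V$ with little more than $k$ queries. For $\gamma\le\eta\le0.01$, put
\[
q(\eta)=\left\lceil\frac{k+24L+67}{1-H(2\eta)-3\eta}\right\rceil .
\]
The denominator is greater than $0.828$. The following procedure uses a given frame.

\begin{algorithm}[tbh]
\caption{\textsc{Read-Variables}$(F,g,u,\eta)$}
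\begin{algorithmic}[1]
\STATE Query $g$ at $q(\eta)$ independent samples from $\calD(u)$.
\STATE Find an admissible $\rho$ for which $f_\rho$ disagrees with $g$ on the fewest samples.
\STATE Return $u_\rho$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:read}
Let $F$ be typical, let $\sigma$ be admissible, and let $u\in\ZZ_2^n$. With probability at least $0.99$, the samples have the following property: for every $g$ that differs from $f_\sigma$ on at most $\eta q(\eta)$ of them, \textsc{Read-Variables} returns $u_\sigma$.
\end{lemma}

\begin{proof}
Write $q=q(\eta)$. It suffices to show that with probability at least $0.99$, for every admissible $\rho$ with $u_\rho\ne u_\sigma$, the functions $f_\rho$ and $f_\sigma$ disagree on more than $2\eta q$ samples. The signature of $\rho$ is given by $u_\rho$ and $\beta\circ\rho$. We distinguish two cases.

Suppose first that $u_{\rho(j)}=u_{\sigma(j)}$ for every $j$ with $\beta(\rho(j))=\beta(\sigma(j))=0$. Given $\beta\circ\rho$, at most $1000\ell^2\le2L$ coordinates of $u_\rho$ are then free, so there are at most $2^{3L}$ such signatures. For each of them, \eqref{eq:typical} and Proposition~\ref{prop:signatures} give $\dist_\calD(f_\rho,f_\sigma)\ge1/4-\gamma\ge0.24$. As $2\eta\le0.02$, Hoeffding's inequality bounds the probability that one of them has at most $2\eta q$ disagreements by
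\[
2^{3L}\exp(-2\cdot0.22^2q)\le2^{3L}e^{-0.09(24L+67)}\le e^{-6}.
\]

Otherwise there is a $j$ such that $u_{\rho(j)}\ne u_{\sigma(j)}$ and neither $\rho(j)$ nor $\sigma(j)$ lies in a bucket. Then $y_\rho\ne y_\sigma$ on the whole support of $\calD$, and \eqref{eq:typical} gives $\dist_\calD(f_\rho,f_\sigma)\ge1/2-\eta$. The probability of at most $2\eta q$ disagreements is thus at most
\[
\Pr[B(q,\tfrac12-\eta)\le2\eta q]\le2^{H(2\eta)q}(\tfrac12+\eta)^q\le2^{-(1-H(2\eta)-3\eta)q}\le2^{-k-L-67},
\]
where $B$ denotes the binomial distribution. There are at most $2^{k+L}$ signatures, so the two cases together fail with probability at most $e^{-6}+2^{-67}<0.01$.
\end{proof}

The map $u\mapsto u_\sigma$ is linear, even though $f$ is not. We can therefore apply to it the self-correction of Blum, Luby and Rubinfeld~\cite{BLR}.

\begin{proof}[Proof of Theorem~\ref{thm:constant}, item 1, for juntas]
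Let $F$ be typical and let $\eta=10\eps$, so that $\gamma\le\eta\le0.01$ for large $N$. Choose a random frame and a uniform $u\in\ZZ_2^n$. Run \textsc{Read-Variables} on $u$ and on $x+u$, obtaining $z$ and $z'$, and output $F(z+z',\tau(x))$. This takes $2q(\eta)$ non-adaptive queries, which is within the stated bound.

Every query is uniformly distributed in $\ZZ_2^n$, so the expected number of corrupted answers is at most $2\eps q(\eta)$. By Markov's inequality there are more than $\eta q(\eta)$ of them with probability at most $0.2$. By Proposition~\ref{prop:admissible} and Lemma~\ref{lem:read}, we get $z+z'=u_\sigma+(x+u)_\sigma=x_\sigma$ except with probability $0.2+0.03+0.02<1/3$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:single}]
View $f$ as a $k$-junta with $k=n$, and assume that its core is typical. Choose a random frame, run \textsc{Read-Variables} on $x$ itself with $\eta=\gamma$, and evaluate the core on the result. The number of queries is $q(\gamma)=(1+o(1))n$. If $\sigma$ is admissible then $|V|=2^\ell$, so the corrupted input is queried with probability at most $q(\gamma)2^{-\ell}=O(1/n)$. By Lemma~\ref{lem:read}, the output is correct with probability at least $0.96-o(1)$.
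\end{proof}

\section{Correcting partially symmetric functions}\label{sec:psfs}

The corrector knows the Hamming weight of each of its queries, so the tag adds nothing to the number of signatures. It remains to show that a random core is typical. Two points need care. The failure probability must tend to zero with $n$ even if $k$ is a constant, and the union bound must cover all the ways in which the weight can vary over the subspace. The workspace takes care of both.

\subsection{Properties of partially symmetric functions}

We use the standard bound $\Pr[B(m,1/2)=j]\le(m+1)^{-1/2}$, valid for all $m\ge0$ and all $j$.

\begin{prop}\label{prop:psfs-typical}
A random core of an $(n-k)$-symmetric function is typical with probability $1-o(1)$ as $n\to\infty$, uniformly in $1\le k\le n$.
\end{prop}

\begin{proof}
Fix an instance of \eqref{eq:typical}. For $y\sim\calD$, let $P=(y_\rho,|y|)$ and $P'=(y_{\rho'},|y|)$, and note that $P\ne P'$ exactly when $y_\rho\ne y_{\rho'}$. Once $(a,b)$ is fixed in \eqref{eq:sample}, the input $y$ is fixed outside $W$ and uniform on $W$. Thus $y_\rho$ is fixed, and $|y|$ is a constant plus a $B(s,1/2)$ variable. By Proposition~\ref{prop:signatures}, $P$ takes each value with probability at most
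\[
\mu=2^{-\ell}(s+1)^{-1/2}=O\bigl(k^{-2}\sqrt{k/n}\bigr)=O\bigl(1/(k\sqrt n)\bigr),
\]
and the same is true of $P'$. By Lemma~\ref{lem:concentration}, the instance fails with probability at most $2\exp(-\Omega(kn^{3/10}))$.

We next count the instances. The weight of $y$ outside $W$ is determined by $(a,b)$ and by the number of variables outside $W$ that carry each label. Hence the distribution of $(P,P')$ is determined by $d$, the two signatures, and these numbers. There are $2^{d+1}(\ell+1)=O(kn^{1/5})$ labels, so the number of different instances is at most
\[
\sum_{d:\,2^d\le n^{1/5}}2^{2(d+1)k+2L}\,(n+1)^{2^{d+1}(\ell+1)}=\exp\bigl(O(kn^{1/5}\log n)\bigr).
\]
All implied constants are absolute, and the union bound completes the proof.
\end{proof}

\subsection{The algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:psfs}, and of item 1 of Theorem~\ref{thm:constant} in the symmetric case]
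By Proposition~\ref{prop:psfs-typical} we may assume that $F$ is typical. Here $\gamma=n^{-1/10}$, which tends to zero whatever the value of $k$. Theorem~\ref{thm:psfs} therefore follows from Lemma~\ref{lem:main}, applied with $\min(\delta,0.01)$. The proof of item 1 in Section~\ref{sec:small} used only that $F$ is typical and $N$ is large, so it applies unchanged.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{The noise rate}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
Let $\rho$ be the identity placement, and let $\rho'$ be obtained from it by exchanging the variables $1$ and $2$ of $[n]$. For uniform $y$, the points $P=(y_\rho,\tau(y))$ and $P'=(y_{\rho'},\tau(y))$ differ exactly when $y_1\ne y_2$. Each of them takes any value with probability at most $2^{-k}$ for juntas, and at most $2^{-k}(n-k+1)^{-1/2}$ for partially symmetric functions. Both bounds are at most $N^{-1/2}$.

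By Lemma~\ref{lem:concentration}, for almost every core the distance between $f_\rho$ and $f_{\rho'}$ is $1/4\pm\gamma$. Then there is a function $g$ that is $(1/8+o(1))$-close to both, and an input $x$ with $f_\rho(x)\ne f_{\rho'}(x)$. Given $g$ and $x$, an algorithm cannot output each of the two values with probability $2/3$.
\end{proof}

\subsection{Predicting an entry of the core}\label{sec:predict}

As in \cite{AB,ABCGM}, we apply a random permutation to a random function and take a union bound over the possible query sets. Those papers show that the answers to a small linear number of balanced queries are nearly uniform. We need to handle about $2k$ queries or more, and then the answers need not be nearly uniform. We will bound their correlation with the requested value directly.

Assume that $k$ is large. Let $z^*\in\ZZ_2^k$ have weight $\lfloor k/2\rfloor$, and let the requested input be $x=(z^*,0,\ldots,0)$. Let $\sigma$ be a uniformly random permutation of $[k]$, viewed as a placement. Define $\type(y)=((y_1,\ldots,y_k),\tau(y))\in\Omega$. For $t=(u,w)\in\Omega$, write $\sigma t=(u_\sigma,w)$. The map $t\mapsto\sigma t$ is a bijection of $\Omega$, and $f_\sigma(y)=F(\sigma\,\type(y))$. The correct answer is $F(Z)$, where $Z=\sigma\,\type(x)$ is uniform in a set of size
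\[
M=\binom{k}{\lfloor k/2\rfloor}\ge\frac{2^k}{k+1}.
\]

Fix $0\le\theta<1/8$ and a set $U\subseteq\Omega\setminus\{\type(x)\}$ with $|U|\ge5k$. Let $\xi(t)$, for $t\in\Omega$, be independent bits, independent of $\sigma$, each equal to $1$ with probability $\theta$. The algorithm is given the function
\begin{equation}\label{eq:hard}
g(y)=\begin{cases}f_\sigma(y)+\xi(\type(y))&\text{if }\type(y)\in U,\\0&\text{otherwise.}\end{cases}
\end{equation}
The value $g(y)$ depends only on the type of $y$. A deterministic algorithm with $q\le5k$ queries can thus be simulated by a decision tree that queries exactly $q$ distinct types from $U$ on every path. This tree may depend on $F$.

A \emph{transcript} is a sequence $T=(t_1,\ldots,t_q;r_1,\ldots,r_q)$ of distinct types $t_i\in U$ and bits $r_i$. There are at most $(2|\Omega|)^q$ transcripts. Let $E_T$ be the event that
\[
F(\sigma t_i)+\xi(t_i)=r_i\ \text{ for all }i,\qquad\text{and}\qquad\bigl|\#\{i:\xi(t_i)=1\}-\theta q\bigr|\le k^{2/3}.
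\]
Define
\[
p(F)=\max_{T,\ z\in\Omega}\ \Pr_{\sigma,\xi}[Z=z\text{ and }E_T].
\]

\begin{lemma}\label{lem:predict}
Let $1\le q\le5k$, with $k$ large. For all but a $2/|\Omega|$ fraction of the cores $F$, every deterministic $q$-query algorithm outputs $F(Z)$ with probability at most
\[
0.53+O\Bigl(k\sqrt{2^q\,p(F)\log|\Omega|}\Bigr).
\]
\end{lemma}

\begin{proof}
We use a random coloring to separate the requested entry of $F$ from the queried ones. Let $K=300k$, and let $\chi:\Omega\to[K]$ be uniformly random. Let $E_T^\chi$ be the event that $E_T$ holds and $\chi(\sigma t_i)\ne\chi(Z)$ for all $i$. For a transcript $T$ and a color $j$, define
\[
p_z(T)=\Pr_{\sigma,\xi}[Z=z\text{ and }E_T^\chi],\qquad X(T,j)=\sum_{z:\,\chi(z)=j}(-1)^{F(z)}p_z(T).
\]
If $\chi(z)=j$, then $p_z(T)$ does not depend on the values of $F$ at entries of color $j$. Condition on $\chi$ and on the values of $F$ at all other entries. Then $X(T,j)$ is a sum of fixed numbers with independent random signs, so by Hoeffding's inequality,
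\begin{equation}\label{eq:signs}
|X(T,j)|\le\lambda\Bigl(\sum_{z:\,\chi(z)=j}p_z(T)^2\Bigr)^{1/2}
\end{equation}
except with probability $2e^{-\lambda^2/2}$. Choose $\lambda$ so that $2K(2|\Omega|)^qe^{-\lambda^2/2}=1/|\Omega|$. Then $\lambda^2=O(k\log|\Omega|)$. By the union bound and Markov's inequality, for all but a $2/|\Omega|$ fraction of the cores, at least half of the colorings satisfy \eqref{eq:signs} for all $T$ and $j$.

Fix such a core, and fix a decision tree. For each outcome of $(\sigma,\xi)$, the $q$ queried entries $\sigma t_i$ differ from $Z$. A random $\chi$ therefore gives one of them the color of $Z$ with probability at most $q/K\le1/60$. By Markov's inequality, for at least two thirds of the colorings such a clash has probability at most $0.05$ over $(\sigma,\xi)$. Fix a coloring that has this property and also satisfies \eqref{eq:signs} for all $T$ and $j$.

The noise bits met along the path of the tree are independent, since the queried types are distinct. By Chebyshev's inequality, the number of ones among them is within $k^{2/3}$ of $\theta q$ with probability $1-o(1)$. So, as $T$ ranges over the $2^q$ leaves of the tree, the events $E_T^\chi$ are disjoint and have total probability at least $0.94$. The output is constant on each of these events. It follows that
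\[
\Pr[\text{correct}]-\Pr[\text{wrong}]\le0.06+\sum_{T}\sum_{j=1}^K|X(T,j)| ,
\]
where $T$ ranges over the leaves. We have $p_z(T)\le p(F)$ and $\sum_{T,z}p_z(T)\le1$. By \eqref{eq:signs} and the Cauchy--Schwarz inequality, the double sum is at most
\[
\lambda\sqrt{K2^q}\,\Bigl(\sum_{T,z}p_z(T)^2\Bigr)^{1/2}\le\lambda\sqrt{K2^q\,p(F)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:single}]
Consider juntas with $k=n$, and take $\theta=0$ and $U=\Omega\setminus\{\type(x)\}$. Then $g$ differs from $f_\sigma$ at most at $x$. A corrector, with its random choices fixed suitably, gives a deterministic algorithm that succeeds with probability at least $2/3$ over $\sigma$. Since $p(F)\le1/M\le(n+1)2^{-n}$ and $\log|\Omega|=n$, Lemma~\ref{lem:predict} bounds this probability by $0.53+O(n^22^{(q-n)/2})$ for almost every core. This is less than $2/3$ when $q=\lfloor n-4\log n-C\rfloor$ for a large enough constant $C$.
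\end{proof}

\subsection{The number of queries}

For constant noise we improve the trivial bound $p(F)\le1/M$ by a factor of about $2^{-k-H(\theta)q}$. We use the tail bound of Gavinsky, Lovett, Saks and Srinivasan for read-$m$ families.

\begin{prop}[\cite{GLSS}]\label{prop:read}
Let $Y$ be the average of $r$ Boolean functions of independent random variables, where each variable is read by at most $m$ of the functions. If $\E Y=p<a\le1$, then $\Pr[Y\ge a]\le\exp(-D(a\|p)\,r/m)$, where $D(a\|p)=a\ln\frac ap+(1-a)\ln\frac{1-a}{1-p}$.
\end{prop}

Since $D(a\|p)\ge a\ln(a/p)-a$, this has the following consequence. If $m/r\le\kappa$ and $\E Y\le\kappa$, then
\begin{equation}\label{eq:tail}
\Pr[Y\ge\Lambda\kappa]\le e^{-\Lambda}\qquad\text{for all }\Lambda\ge8 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:constant}, item 2]
In both families our assumptions give $\log|\Omega|=2^{o(k)}$. Choose $0<\theta<\eps$ such that $c(1-H(\theta))<2$. By increasing $c$ if necessary, we may assume that
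\[
c(1-H(\theta))=2-\alpha,\qquad0<\alpha<1 .
\]
As $H(\theta)<H(1/8)<0.6$, we have $c<5$. Put $q=\lfloor ck\rfloor$.

Let $U$ consist of the types $(u,w)$ for which both of the numbers
\[
\#\{j:z^*_j=0,\ u_j=1\}\qquad\text{and}\qquad\#\{j:z^*_j=1,\ u_j=1\}
\]
are within $k^{2/3}$ of $k/4$. For large $k$, $\type(x)\notin U$ and $|U|\ge5k$. Only an $o(1)$ fraction of the inputs have a type outside $U$. The fraction of inputs $y$ with $\xi(\type(y))=1$ has expectation $\theta$ and variance at most $2^{-k}$. Hence the function $g$ of \eqref{eq:hard} is $\eps$-close to $f_\sigma$ with probability $1-o(1)$. A corrector with $q$ queries would therefore give a deterministic algorithm that outputs $F(Z)$ with probability at least $2/3-o(1)$. By Lemma~\ref{lem:predict}, it suffices to prove that for almost every core,
\begin{equation}\label{eq:goal}
2^q\,p(F)\le2^{-\alpha k+o(k)} .
\end{equation}

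Call a vector in $\ZZ_2^q$ \emph{regular} if its weight is within $k^{2/3}$ of $\theta q$. The noise vector $(\xi(t_1),\ldots,\xi(t_q))$ of a transcript equals any given regular vector with probability $2^{-H(\theta)q+o(k)}$. In particular, there are at most $2^{H(\theta)q+o(k)}$ regular vectors.

Fix a transcript $T$ and a possible value $z$ of $Z$, and let $S$ be the set of permutations $\sigma$ for which $Z=z$. For $\sigma\in S$, let $I_\sigma$ indicate that the vector $(F(\sigma t_i)+r_i)_{i\le q}$ is regular, and let $Y$ be the average of $I_\sigma$ over $S$. Given $\sigma$, the event $E_T$ requires the noise vector to be equal to this vector and to be regular. Thus
\begin{equation}\label{eq:pz}
\Pr_{\sigma,\xi}[Z=z\text{ and }E_T]\le\frac1M\cdot Y\cdot2^{-H(\theta)q+o(k)} .
\end{equation}

We now bound $Y$ as a function of the random core. The entries $\sigma t_1,\ldots,\sigma t_q$ are distinct, so
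\[
\E Y\le2^{-q+H(\theta)q+o(k)}\le2^{-k+o(k)} .
\]
Next, let $t=(u,w)\in U$, and let $\sigma$ be uniform in $S$. The vector $z^*_\sigma$ is the same for all $\sigma\in S$. The vector $u_\sigma$ is uniform among the vectors with prescribed numbers of ones on the support of $z^*_\sigma$ and on its complement. Both numbers are $k/4+O(k^{2/3})$, so there are $2^{k-o(k)}$ such vectors. It follows that each entry of $F$ is read by at most a $q2^{-k+o(k)}$ fraction of the indicators $I_\sigma$.

We can therefore apply \eqref{eq:tail} with some $\kappa=2^{-k+o(k)}$ that does not depend on $T$ or $z$. Take $\Lambda=(q+2)\ln(2|\Omega|)=2^{o(k)}$. There are at most $(2|\Omega|)^{q+1}$ pairs $(T,z)$. So for all but a $1/|\Omega|$ fraction of the cores, $Y\le\Lambda\kappa=2^{-k+o(k)}$ holds for all of these pairs. Substituting in \eqref{eq:pz} gives
\[
2^q\,p(F)\le2^{(1-H(\theta))q-2k+o(k)}\le2^{-\alpha k+o(k)},
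\]
which is \eqref{eq:goal}.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}

For almost every $k$-junta, local correction takes $\Theta(k)$ queries at each fixed noise rate in $(0,1/8)$, and is impossible at each fixed rate above $1/8$. The leading constant tends to $2$ as the noise rate tends to zero. Our bounds are further apart near the threshold, where the lower bound stays below $5k$ and the upper bound grows like $k\log(1/\delta)$.

\begin{question*}
Is there an absolute constant $C$ such that, for every fixed $\eps<1/8$, almost every $k$-junta can be locally corrected from noise rate $\eps$ using $Ck$ queries?
\end{question*}

For partially symmetric functions the upper bounds and the threshold hold for all $k$, but our lower bound on the number of queries assumes that $\log\log n=o(k)$. When $n$ is much larger than $2^{2^k}$, every function of $k$ variables appears in many layers of a random core, and a corrector might be able to exploit this. We do not know whether $\Omega(k)$ queries are needed in that range.

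Finally, we have counted only queries. Our algorithms search through exponentially many signatures, and it would be interesting to achieve the same query complexity in time polynomial in $n$, given oracle access to the core.

\begin{thebibliography}{99}

\bibitem{AB}
N.~Alon and E.~Blais, Testing Boolean function isomorphism, Proc. APPROX-RANDOM, 2010.

\bibitem{ABCGM}
N.~Alon, E.~Blais, S.~Chakraborty, D.~Garc\'ia-Soriano and A.~Matsliah, Nearly tight bounds for testing function isomorphism, SIAM J. Comput. 42 (2013).

\bibitem{AW1}
N.~Alon and A.~Weinstein, Local correction of juntas, Inform. Process. Lett. 112 (2012). arXiv:1109.3639.

\bibitem{AW2}
N.~Alon and A.~Weinstein, Local correction with constant error rate, Algorithmica 71 (2015). arXiv:1210.5677.

\bibitem{ABPSS}
P.~Amireddy, A.~R.~Behera, M.~Paraashar, S.~Srinivasan and M.~Sudan, Low degree local correction over the Boolean cube. arXiv:2411.07374.

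\bibitem{BWY}
E.~Blais, A.~Weinstein and Y.~Yoshida, Partially symmetric functions are efficiently isomorphism-testable, Proc. FOCS, 2012. arXiv:1112.5741.

\bibitem{BLR}
M.~Blum, M.~Luby and R.~Rubinfeld, Self-testing/correcting with applications to numerical problems, J. Comput. System Sci. 47 (1993).

\bibitem{CGM}
S.~Chakraborty, D.~Garc\'ia-Soriano and A.~Matsliah, Nearly tight bounds for testing function isomorphism, Proc. SODA, 2011. ECCC TR10-093.

\bibitem{FKRSS}
E.~Fischer, G.~Kindler, D.~Ron, S.~Safra and A.~Samorodnitsky, Testing juntas, J. Comput. System Sci. 68 (2004).

\bibitem{GLSS}
D.~Gavinsky, S.~Lovett, M.~Saks and S.~Srinivasan, A tail bound for read-$k$ families of functions, Random Structures Algorithms 47 (2015). arXiv:1205.1478.

\bibitem{GL}
O.~Goldreich and L.~A.~Levin, A hard-core predicate for all one-way functions, Proc. STOC, 1989.

\bibitem{GKZ}
P.~Gopalan, A.~R.~Klivans and D.~Zuckerman, List-decoding Reed--Muller codes over small fields, Proc. STOC, 2008.

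\bibitem{McD}
C.~McDiarmid, On the method of bounded differences, Surveys in Combinatorics, Cambridge University Press, 1989.

\bibitem{Y}
S.~Yekhanin, Locally decodable codes, Found. Trends Theor. Comput. Sci. 6 (2012).

\end{thebibliography}

\end{document}
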